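# Elements of stable commutator length one half in free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the elements of a free group that attain the Duncan–Howie bound. A nontrivial element $w$ has stable commutator length $1/2$ if and only if the product of $w$ with some conjugate of $w$ is a commutator. Thus any such element bounds an extremal surface that is a torus with at most two punctures. The number two cannot be lowered.

**AMS Classification** 20E05; 20F12, 57M07

**Keywords** stable commutator length, free groups, extremal surfaces, minimum cuts

## 1 Introduction

For $w$ in the commutator subgroup of a group, the *commutator length* $\operatorname{cl}(w)$ is the least number of commutators with product $w$. The *stable commutator length* is $\operatorname{scl}(w)=\lim \operatorname{cl}(w^n)/n$. By a theorem of Duncan and Howie [DH], every nontrivial such element of a free group has $\operatorname{scl}(w)\ge 1/2$; see [Ch, H1] for other proofs and extensions. Commutators attain the bound. So does any $w\ne1$ for which some product $w\cdot gwg^{-1}$ is a commutator, since two copies of $w$ then bound a twice-punctured torus.

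A question usually attributed to Calegari asks whether these are the only cases of equality. By [Ca1], scl in a free group is always realized by a surface, but this gives no bound independent of $w$ on its genus or its degree over $w$. The closest earlier result is the dependence theorem of Louder and Wilton [LW]. It shows, for instance, that if $w^{2k-1}\neq 1$ is a product of $k$ commutators, then $w$ and their entries generate a subgroup of rank two. The analogous problem for the value $1/12$ in free products is studied in [S]. We answer the question affirmatively.

**Theorem 1.1** *Let $F$ be a free group and $1\neq w\in F$. The following are equivalent:*

(a) *$w\in[F,F]$ and $\operatorname{scl}(w)=1/2$;*

(b) *$w\cdot gwg^{-1}$ is a commutator for some $g\in F$.*

**Corollary 1.2** *Let $1\ne w\in F$ and $k\geq 1$. If $w^{2k-1}$ is a product of $k$ commutators, or if a product of $k$ conjugates of $w$ is a commutator, then a product of two conjugates of $w$ is a commutator.* ∎

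Two conjugates are sometimes needed. Write $A=a^{-1}$, $B=b^{-1}$, and let $w=aBBabABAbAba$. Then
$$w=(aBBab)\cdot AB\,(AbA)\,ba,\qquad awA=(aaB)\cdot Ba\,(bABAb)\,Ab .$$
The words $bABAb$ and $aaB$ are cyclic permutations of the inverses of $aBBab$ and $AbA$. So these identities give two pairs of pants that glue to a twice-punctured torus, and (b) holds. On the other hand, no subword of length at least two of the cyclic word $w$ has its inverse six places later. Hence $w$ has no Wicks form $XYZX^{-1}Y^{-1}Z^{-1}$ and is not a commutator [W].

The proof regards an extremal surface as a weighted graph on the letters of $w$, and builds a smaller surface out of the minimum cuts of that graph. Section 2 fixes notation. Section 3 shows that scl is unchanged on passing to a compressed subgroup, and Section 4 uses this to remove all small cuts. These auxiliary steps include the rank two isometry statement conjectured in [CW] and a form of the lower bound conjectured in [H2]. Section 5 describes the minimum cuts that remain, and Section 6 constructs the torus.

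## 2 Preliminaries

We may assume all free groups are finitely generated. Let $\gamma\colon C\to\Gamma$ be an immersed, null-homologous edge loop in a finite graph. The edges of the circle $C$ are *letters* and its vertices are *corners*.

The *Whitehead graph* at a vertex $v$ of $\Gamma$ has a vertex for each direction (half-edge) at $v$. It has a directed edge for each corner over $v$, running from the direction of arrival to the direction of departure. It has no loops, and each of its vertices has equal indegree and outdegree.

The *fibre* over an oriented edge $e$ of $\Gamma$ is the set of letters mapping to $e$. The *excess* of a subset of a fibre is the number of its letters crossing $e$ positively minus the number crossing negatively. The subset is *balanced* if its excess is zero.

A *band surface of degree $t$* is a compact oriented surface $S$ mapping to $\Gamma$, whose boundary covers $C$ positively with total degree $t$, and which is made of bands and polygons as follows. The two long sides of a band cover oppositely directed letters of one fibre. A polygon lies over a vertex, has $\ell\ge2$ corners, and traces a closed walk of length $\ell$ in the Whitehead graph. Thus
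$$-2\chi(S)=\sum_{\text{polygons}}(\ell-2).\tag{1}$$
By [Ca1] (see also [Cu, BCF]), $2\operatorname{scl}(\gamma)$ is the minimum of $-\chi(S)/t$ over band surfaces, and the minimum is attained. A minimizing band surface is *extremal*.

A band surface turns the fibre over $e$ into a weighted graph $G_e$, in which each band contributes an edge of weight $1/t$. Every letter has weighted degree $1$.

A *cut* is a partition into two nonempty *sides*, and its *weight* is the total weight of the edges between them. The excess of a side $Z$ equals the weight of the edges leaving $Z$ from positive letters minus the weight leaving from negative letters. Consequently:

- the sides of a cut of weight less than $1$ are balanced;
- a side of a cut of weight $1$ is either balanced or has excess $\pm1$, and in the latter case every edge leaving it starts at a letter of the majority sign.

Two cuts *cross* if all four intersections of their sides are nonempty. The following is a special case of the cactus theorem of Dinits, Karzanov and Lomonosov [DKL].

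**Lemma 2.1** *Let $G$ be a weighted graph in which every vertex has degree $1$ and every cut has weight at least $1$. The minimum cuts crossed by no other minimum cut are the edges of a tree $T(G)$. Its leaves are the vertices of $G$, and its other vertices, called nodes, have valence at least $3$.*

*Each node partitions the leaves into branches. Call a node cyclic if it has at least four branches and they can be cyclically ordered so that consecutive branches are joined with weight $1/2$ and no others are joined. The crossed minimum cuts are exactly those dividing the branches of a cyclic node into two arcs, each with at least two branches.* ∎

## 3 Compressed subgroups

A finitely generated subgroup $H\le F$ is *compressed* if it lies in no subgroup of smaller rank. Let $x_1,\dots,x_r$ and $u_1,\dots,u_s$ be bases of $F$ and $H$.

Let $F_c$ denote the lower central series. Fix bi-invariant orders on the groups $F/F_c$ for which the projections are monotone. They induce an order on $F$. Let $\mathbb D$ be the Malcev–Neumann division ring of complex series with well-ordered support in $F$.

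Jaikin-Zapirain [J] proved that compressed subgroups are $L^2$-independent. This means that the rows of the Fox matrix $(\partial u_i/\partial x_j)$ are left independent over the Linnell division ring of $F$. That ring is the free field [Li], which embeds in $\mathbb D$ [Le]. So the rows are independent over $\mathbb D$.

**Lemma 3.1** *If $H$ is compressed, then $F$ has a nilpotent quotient $\Lambda$ with the following property. For every finite $B\subset\Lambda$, the edges of the Cayley graph of $\Lambda$ can be labelled by elements of $H$ so that, for all $g\in B$ and all $i$, the labels along the path reading $u_i$ from $g$ have product $u_i$.*

**Proof** We take $\Lambda=F/N$ with $N=F_c$, and will increase $c$ finitely many times.

Call $D\subset F$ *tame* if its image in $\Lambda$ is well-ordered and it meets each coset of $N$ in a finite set. Say that a sequence of integer $F\times F$ matrices $A^m$ *converges* to $a\in\mathbb D$ if:

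- each $A^m$ is invariant under the diagonal left action of $N$;
- there is one tame set $D$ such that $A^m(f,f')=0$ unless $f^{-1}f'\in D$;
- each entry $A^m(f,f')$ is eventually the coefficient of $f^{-1}f'$ in $a$.

These properties survive an increase of $c$. By Neumann's lemma [N], a product of two tame sets is tame, and each of its elements has finitely many factorizations. The same holds for the semigroup generated by a tame set whose image consists of elements $>1$. Hence convergence respects sums, products, and geometric series of matrices supported on such a positive set.

Consider edges $(f,x_j)$ from $f$ to $fx_j$ and edges $(f,u_i)$ from $f$ to $fu_i$. An *$N$-tree* is an $N$-invariant tree with vertex set $F$ made of such edges. Suppose the geodesic from $f$ to $fu_i$ in an $N$-tree contains exactly one edge of some $N$-orbit. Then exchanging that orbit for the orbit of $(f,u_i)$ gives another $N$-tree. Indeed, in the quotient by $N$ we have replaced an edge by a path crossing it once, which is a homotopy equivalence fixing the vertices.

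For $k=1,\dots,s+1$ we construct a sequence of $N$-trees $T_m$ such that, after renumbering the $x_j$:

1. Every $T_m$ contains all edges $(f,x_j)$ with $j\ge k$. Each edge $(f,u_i)$ with $i<k$ lies in $T_m$ for large $m$.
2. For $i,j\ge k$, let $A^m_{ij}(f,f')\in\{0,\pm1\}$ be the coefficient of $(f',x_j)$ in the geodesic of $T_m$ from $f$ to $fu_i$. Then $A^m_{ij}$ converges to some $a_{ij}$, and the rows of $(a_{ij})_{i,j\ge k}$ are independent.

For $k=1$ take the Cayley tree for every $m$. The limit is the Fox matrix.

Given the trees for $k\le s$, renumber so that $p=a_{kk}\ne0$. Increase $c$ until the least coset meeting the support of $p$ contains just one element $f_0$ of that support. Its coefficient is $\pm1$, being a limit of geodesic coefficients. Thus $p=\pm(1-q)f_0$, where the support of $q$ is tame with image $>1$.

Exhaust $F$ by finite unions $B_m$ of cosets of $N$. After passing to a subsequence of the trees, the block $P_m$ of $A^m_{kk}$ with rows $B_m$ and columns $B_mf_0$ agrees with the matrix of $p$. This is possible because, modulo $N$, only finitely many entries are involved.

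Call the edges $(ff_0,x_k)$ with $f\in B_m$ *marked*. For $f\in B_m$, the geodesic from $f$ to $fu_k$ contains its own marked edge, and its other marked edges belong to cosets greater than $fN$. We may therefore exchange the marked orbits for the orbits of $(f,u_k)$ in increasing order of cosets, since no exchange alters the geodesics still to be used. Let $T'_m$ be the resulting tree. It satisfies 1 for $k+1$.

The triangular block $P_m$ is inverted by a finite geometric series. Extended by zero, $P_m^{-1}$ converges to $p^{-1}$. Eliminating the marked edges from each geodesic chain shows that the matrices of $T'_m$ are
$$A^m_{ij}-A^m_{ik}P_m^{-1}A^m_{kj}\qquad(i,j>k).$$
These converge to the Schur complement $a_{ij}-a_{ik}p^{-1}a_{kj}$, whose rows are independent. This completes the induction.

Given $B$, we now have an $N$-tree containing all edges $(f,u_i)$ with $fN\in B$. Label its $u_i$-edges by $u_i$ and its other edges by $1$. Label each Cayley edge by the product along the tree geodesic joining its ends. This labelling descends to $\Lambda$ and has the required property. ∎

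**Lemma 3.2** *If $H$ is compressed in $F$ and $w\in[H,H]$, then $\operatorname{scl}_H(w)=\operatorname{scl}_F(w)$.*

**Proof** For $h\in[H,H]$, let $\|h\|$ be the supremum of $\phi(h)$ over functions $\phi\colon H\to\mathbb R$ satisfying $|\phi(ab)-\phi(a)-\phi(b)|\le1$. By Hahn–Banach this is the $\ell^1$ filling norm, and Bavard's theorem gives $\|w^n\|/n\to4\operatorname{scl}_H(w)$ [B; Ca2, Chapter 2].

Antisymmetrizing $\phi$ preserves the defining inequality and changes its values by at most $1$. So it suffices to prove
$$\phi(h)\le4\operatorname{cl}_F(h)$$
when $\phi(a^{-1})=-\phi(a)$ for all $a$. This yields $\operatorname{scl}_H\le\operatorname{scl}_F$, and the reverse inequality is trivial.

Let $B$ run through a right Følner sequence in $\Lambda$. Take the labelling of Lemma 3.1, and reset to $1$ the label of every edge whose initial vertex is outside $B$. Let $\kappa(g,a)$ be the label of the path reading $a\in F$ from $g$, and put
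$$\psi(a)=\sum_{g\in\Lambda}\phi(\kappa(g,a)).$$
The sum is finite, and $\psi(a^{-1})=-\psi(a)$.

Fix a factorization $h=a_1\cdots a_\ell$ in $F$ whose factors can be matched in inverse pairs. Then $\sum\psi(a_i)=0$, so
$$\psi(h)=\sum_{g\in\Lambda}\Big(\phi(\kappa(g,h))-\sum_{i=1}^{\ell}\phi\big(\kappa(ga_1\cdots a_{i-1},a_i)\big)\Big).$$
Each summand has absolute value at most $\ell$, and vanishes if the path from $g$ misses $B$. That path meets $B$ for $|B|+o(|B|)$ values of $g$, and lies in $B$ for $|B|-o(|B|)$ values.

Applying this to a shortest product of commutators in $F$ gives
$$\psi(h)\le4\operatorname{cl}_F(h)|B|+o(|B|).$$
Now apply it to the spelling of $h$ in the $u_i^{\pm1}$. The summand equals $\phi(h)$ whenever the path lies in $B$, so $\psi(h)=|B|\phi(h)+o(|B|)$. Dividing by $|B|$ proves the lemma. ∎

## 4 Balanced partitions

Keep the loop $\gamma$ of Section 2. By a *partition* we mean a partition $\mathcal P$ of the letters into balanced subsets of fibres. Identifying the letters within each class, and making no further identifications, gives a quotient graph $\Gamma_{\mathcal P}$ of $C$. These are the null-homologous ones among the quotients used for primitivity rank in [P].

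The Whitehead graphs of $\Gamma_{\mathcal P}$ are connected, and $\gamma$ is immersed and null-homologous in it. Put
$$e(\mathcal P)=-\chi(\Gamma_{\mathcal P})\ge1,\qquad s(\mathcal P)=2\operatorname{scl}_{\pi_1\Gamma_{\mathcal P}}(\gamma).$$
The band surfaces over $\Gamma_{\mathcal P}$ are those over $\Gamma$ whose bands respect $\mathcal P$. Splitting one class in two raises $e$ by at most $1$.

Call $\mathcal P$ *minimal* if no refinement has smaller $e$, and *strictly minimal* if every proper refinement has larger $e$.

**Lemma 4.1** *Suppose $\mathcal Q$ refines $\mathcal P$, and $e(\mathcal R)\ge e(\mathcal Q)$ for every partition $\mathcal R$ between them. Then $s(\mathcal Q)=s(\mathcal P)$.*

**Proof** Let $L\le\pi_1\Gamma_{\mathcal P}$ contain the image of $\pi_1\Gamma_{\mathcal Q}$. Lift $\Gamma_{\mathcal Q}$ to the corresponding cover, and let $\Delta$ be its image. The edges of $\Delta$ define an intermediate partition $\mathcal R$, and $\Delta$ is obtained from $\Gamma_{\mathcal R}$ by identifying vertices. Hence
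$$\operatorname{rank}L-1\ge-\chi(\Delta)\ge e(\mathcal R)\ge e(\mathcal Q).$$
Since free groups are Hopfian, $\pi_1\Gamma_{\mathcal Q}$ embeds as a compressed subgroup. Apply Lemma 3.2. ∎

**Lemma 4.2** *If $\mathcal P$ is minimal, then $s(\mathcal P)\ge e(\mathcal P)$. If it is strictly minimal, then its Whitehead graphs have no cut vertices. If it is strictly minimal and $s(\mathcal P)=e(\mathcal P)$, then every extremal surface over $\Gamma_{\mathcal P}$, of degree $t$ say, satisfies:*

(a) *every cut of every fibre has weight at least $1$;*

(b) *over each trivalent vertex the polygons are bigons and exactly $t$ triangles.*

**Proof** We use downward induction on the number of classes. If a proper refinement has the same $e$, it is minimal too, and the inequality follows from Lemma 4.1. So assume $\mathcal P$ is strictly minimal.

Suppose a direction $h$ is a cut vertex of a Whitehead graph, and let $Y$ be a component of its complement. As many corners run from $Y$ to $h$ as from $h$ to $Y$. The corresponding letters therefore form a proper balanced subset of the fibre at $h$. Splitting it off adds one edge and at least one vertex, contradicting strict minimality.

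Let $S$ be extremal of degree $t$.

**Case 1** *Some fibre has a cut of weight $\lambda<1$.*

Its sides are balanced, so they define a refinement $\mathcal Q$. By strict minimality, $e(\mathcal Q)=e(\mathcal P)+1$ and $\mathcal Q$ is minimal.

Of the $\lambda t$ bands crossing the cut, half have their positive letter on each side. Pair the two halves, and exchange long sides within each pair so that no band crosses the cut. Each of the $\lambda t/2$ exchanges changes the number of polygons by at most one at each end. Hence
$$s(\mathcal P)\ge s(\mathcal Q)-\lambda\ge e(\mathcal P)+1-\lambda>e(\mathcal P).$$

**Case 2** *Every cut has weight at least $1$.*

Consider a vertex of valence $m$. Its Whitehead graph is connected without cut vertices, so it has an $st$-numbering [LEC]. This is an ordering $h_1,\dots,h_m$ in which each $h_i$ with $1<i<m$ has both an earlier and a later neighbour.

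For such an $i$, divide the fibre at $h_i$ according to whether the adjacent corner leads to an earlier or a later direction. At least $t$ bands cross this cut. Each gives a visit of a polygon's walk to $h_i$ that is not a local extremum. Every closed walk has a maximum and a minimum, so over this vertex
$$\sum(\ell-2)\ge(m-2)t.$$
Summing and using (1) gives $s(\mathcal P)\ge e(\mathcal P)$.

If $s(\mathcal P)=e(\mathcal P)$, we are in Case 2, which gives (a). Equality then holds at every vertex, so each walk has just one local maximum. At a trivalent vertex all orderings are allowed, so no walk visits a direction twice. This gives (b). ∎

**Lemma 4.3** *Suppose $\operatorname{scl}_F(w)=1/2$. Then there are a trivalent graph $\Gamma$ with two vertices, an immersed null-homologous loop $\gamma$ in $\Gamma$, and a homomorphism $\pi_1\Gamma\to F$ sending $\gamma$ to a conjugate of $w$, such that the partition into fibres is strictly minimal, has quotient $\Gamma$, and has $s=e=1$.*

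**Proof** Start with the cyclically reduced loop of $w$ in a rose. Choose a partition $\mathcal P$ with least $e$ and, subject to this, with the most classes. It is strictly minimal. Lemmas 4.1 and 4.2 give $1=s(\mathcal P)\ge e(\mathcal P)\ge1$. After suppressing bivalent vertices, which preserves strict minimality, $\Gamma_{\mathcal P}$ has two trivalent vertices or one vertex of valence four.

In the second case take an $st$-numbering. It makes $h_1$ adjacent to $h_2$ and $h_3$ adjacent to $h_4$. Blow up the vertex to a new edge separating these two pairs.

Consider a refinement of the new partition into fibres with $e\le1$. Collapsing the new letters gives a refinement of $\mathcal P$ with $e\le1$, which must be $\mathcal P$ itself. The corners joining $h_1$ to $h_2$ and $h_3$ to $h_4$ then leave only two vertices. So $e$ equals the number of classes over the new edge, and the refinement is trivial. ∎

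## 5 Minimum cuts

Fix $\Gamma$ and $\gamma$ as in Lemma 4.3, together with an extremal surface. By Lemma 4.2(a), each fibre $G$ has a tree $T(G)$.

At a vertex $v$ the corners fall into three nonempty sets $\alpha,\beta,\delta$, according to the pair of directions they join. The fibres at the three directions are identified with $\alpha\cup\beta$, $\beta\cup\delta$ and $\delta\cup\alpha$.

By Lemma 4.2(b), the edges within $\alpha$ come from bigons, and those between $\alpha$ and $\beta$ come from the triangles. Thus the *central cut* $\alpha\,|\,\beta$ has weight $1$. Moreover, contracting the complement of $\alpha$ to a point $*$ gives the same graph $G_\alpha$ from both fibres containing $\alpha$. From now on, *crossed* means crossed by a minimum cut.

**Lemma 5.1**

(a) *The noncentral edges of $T(\alpha\cup\beta)$ correspond to the edges of $T(G_\alpha)$ and $T(G_\beta)$ not incident to $*$. If the central cut is uncrossed, it is an edge joining the neighbours of $*$ in these trees. If it is crossed, those neighbours are merged into one cyclic node, with branches $A_1,\dots,A_k,B_l,\dots,B_1$ in cyclic order, where $\alpha=\bigcup A_i$ and $\beta=\bigcup B_j$.*

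(b) *The number of crossed central cuts at $v$ is $0$, $1$ or $3$.*

**Proof** The minimum cuts of $G_\alpha$ are the minimum cuts of the fibre having a side contained in $\alpha$, with the same crossing relation. By Lemma 2.1, the central cut is either an edge of the tree or a division of a cyclic node into two arcs. This gives (a).

If $\alpha\,|\,\beta$ is crossed, half of the triangles meet $A_1$ and $B_1$, and the other half meet $A_k$ and $B_l$. The pair $\{A_1,A_k\}$ is determined by $G_\alpha$. If $\alpha\,|\,\delta$ is also crossed, the first half of the triangles meet one end branch $D_1\subset\delta$, and the second half meet the other. Then $B_1\cup D_1$ is a side of a cut of weight $1+1-2\cdot\frac12=1$ that crosses $\beta\,|\,\delta$. This proves (b). ∎

**Lemma 5.2** *Both sides of every edge of every tree $T(G)$ have excess $\pm1$.*

**Proof** Partition each fibre by all its uncrossed minimum cuts with balanced sides. Each class is the complement of a disjoint union of balanced sets, so it is balanced. We bound $e$ for this refinement $\mathcal Q$.

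By Lemma 5.1(a), the noncentral cuts used that have a side in $\alpha$ are the same in both fibres containing $\alpha$. Let $\alpha_0$ be the part of $\alpha$ outside all these sides, and define $\beta_0,\delta_0$ similarly. These sets may be empty. Every class in $\alpha\setminus\alpha_0$ is a class in both fibres, so it gives a bivalent vertex of $\Gamma_{\mathcal Q}$.

In the fibre $\alpha\cup\beta$, the sets $\alpha_0$ and $\beta_0$ are united in one class unless the central cut is balanced and uncrossed. Either all three of $\alpha,\beta,\delta$ are balanced or none is. By Lemma 5.1(b), uniting therefore happens in $0$, $1$ or $3$ of the fibres at $v$.

In each case the corners in $\alpha_0\cup\beta_0\cup\delta_0$ give at most one trivalent vertex, and otherwise only bivalent ones. Hence $e(\mathcal Q)\le1$. By strict minimality, no cut was used. ∎

## 6 Twice-punctured tori

We record boundaries in the free abelian group on the conjugacy classes of maximal cyclic subgroups, each with a chosen generator $c$. A conjugate $x$ of $c^k$ has *class* $[x]=k[c]$. This is well defined because no nontrivial element of a free group is conjugate to its inverse.

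**Lemma 6.1** *Let $\gamma\ne1$ be an element of a free group that is not a proper power. Let $R$ be a compact oriented surface without closed components, with $\chi(R)=-2$, mapping to a classifying space of the group. Suppose $\partial R$ consists of either two curves $\gamma$ or one curve $\gamma^2$, together with curves that are not conjugate into $\langle\gamma\rangle$ and whose classes sum to zero. Then a product of two conjugates of $\gamma$ is a commutator.*

**Proof** There are no disk components. Discard the annuli, and glue boundary curves representing inverse conjugacy classes in pairs for as long as possible. The hypotheses persist, and $R$ now has at most two components and at most six boundary curves.

Suppose only curves over $\gamma$ remain. Then $R$ is a twice-punctured torus or two once-punctured tori. The first case is the conclusion. In the second, $\gamma=[a,b]$, and $a\gamma a^{-1}\cdot\gamma=[a^2,b]$.

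Suppose other curves remain. Each cyclic subgroup that occurs accounts for at least three of them, so they are all conjugate to powers of one element $c$ that is not a proper power. Their exponents sum to zero, and no two are opposite.

Let $N$ be the normal closure of $c$. The quotient by $N$ is torsion-free [KMS]. By [CL], $N$ is freely generated by the conjugates of $c$ by a suitable transversal of $N$. In particular there is a homomorphism $\nu\colon N\to\mathbb Z$ sending every conjugate of $c$ to $1$. We reach a contradiction in each of the three possible cases.

**Case 1** *$R$ consists of two pairs of pants.*

If each has a boundary curve $\gamma$, then $\gamma\in N$, and both exponent sums equal $-\nu(\gamma)$. Otherwise one has only powers of $c$ on its boundary, and its exponent sum is zero by $\nu$. Either way both sums vanish. But a pair of pants with a boundary curve over $\gamma$ carries one or two powers of $c$, whose exponents cannot sum to zero.

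**Case 2** *$R$ consists of a pair of pants and a once-punctured torus.*

The boundary consists of $\gamma^2$ and three powers of $c$. A nontrivial commutator is not a proper power [DH], so the torus has boundary $c^{\pm1}$. The pair of pants then gives $\gamma\in N$ and $2\nu(\gamma)=\pm1$, which is impossible.

**Case 3** *$R$ is a four-holed sphere.*

Again the boundary consists of $\gamma^2$ and three powers of $c$, and $\gamma\in N$. Cap $\gamma^2$ with a Möbius band. The resulting three-holed projective plane maps to a graph for $N$, which we take to be a star with a loop at each tip, one for each basis element. We may assume each boundary curve maps into one of these loops.

Make the map transverse to the midpoints of the edges of the star. Each preimage curve is two-sided and has trivial image, so it bounds a disk in the projective plane whose holes have exponent sum zero. That disk contains all three holes or none. Hence one complementary region contains all the holes.

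The rest of the surface consists of disks and possibly a Möbius band, all with trivial image. So the image of the whole fundamental group is conjugate into $\langle c\rangle$. Then so is $\gamma$, a contradiction. ∎

**Proof of Theorem 1.1** Condition (b) puts $w$ in $[F,F]$ and gives a surface of degree $2$ with $\chi=-2$. So (a) follows from [DH].

Assume (a), and use the notation of Section 5. It suffices to prove (b) for $\gamma$ in $\pi_1\Gamma$. By [DH], $\gamma$ is not a proper power, and it is not conjugate to its inverse. So distinct letters of a fibre cannot follow the same bi-infinite path in $\Gamma$.

Consider the edges of the three trees $T(G_e)$. By Lemma 5.2, we can orient each side of such an edge along $e$ by its majority sign. The two sides get opposite orientations. The *root* of a side is the endpoint of the tree edge lying on that side.

Using Lemma 5.1, we join these tree edges into a graph $\mathcal C$ immersed in $\Gamma$. Over a vertex $v$ the rules are as follows.

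1. A noncentral edge with a side $Z\subset\alpha$ occurs in both fibres containing $\alpha$. Join its two copies at a bivalent vertex. The side $Z$ continues to $Z$, and its complement continues to its complement. Do the same for $\beta$ and $\delta$.
2. If no central cut is crossed, join the three central edges at a trivalent vertex. Each of $\alpha,\beta,\delta$ continues to itself.
3. If only $\alpha\,|\,\beta$ is crossed, join the other two central edges at a bivalent vertex. The side $\delta$ continues to $\delta$, and $\alpha$ continues to $\beta$.

These rules respect orientations, so the sides link up into oriented immersed loops, which we call *strands*. They are the boundary curves of an oriented thickening $R_{\mathcal C}$ of $\mathcal C$. The sides rooted at leaves are the single letters, and they form the strand $\gamma$.

By Lemma 5.1, a noncyclic node reappears across each vertex together with all the sides rooted at it. If no central cut at either vertex is crossed, the same is true of every node. In these situations call the node *persistent*.

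Persistent nodes link up into immersed loops in $\Gamma$. The strands rooted along one such loop cover it with total degree zero, because the excesses of the branches of a node sum to zero. Hence:

$(\ast)$ *The classes of the strands rooted at persistent nodes sum to zero.*

We also have:

$(\ast\ast)$ *No annulus component of $R_{\mathcal C}$ has $\gamma$ as one boundary curve and a strand rooted at leaves or persistent nodes as the other.*

Otherwise every letter would follow the same bi-infinite path as its neighbour in the tree. But each tree has two leaves that are adjacent or have a common neighbour, and these two letters would follow the same path.

The graph $\mathcal C$ has at most two trivalent vertices, and each component has an even number of them. This leaves two cases.

**Case 1** *$\mathcal C$ has two trivalent vertices.*

All nodes are persistent. The surface $R_{\mathcal C}$ consists of annuli and one component $R_0$ with $\chi(R_0)=-1$. By $(\ast\ast)$, $\gamma$ is a boundary curve of $R_0$. By $(\ast)$, the classes of its other boundary curves sum to zero.

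Thus $R_0$ is a once-punctured torus, or a pair of pants whose other two boundary curves can be glued together. Either way $\gamma$ is a commutator $[a,b]$, and $a\gamma a^{-1}\cdot\gamma=[a^2,b]$.

**Case 2** *$\mathcal C$ is a union of circles.*

Here each vertex of $\Gamma$ has one or three crossed central cuts. We build a surface $R$ with one band for each pair of consecutive branches of each cyclic node. Consecutive branches have opposite orientations, since the edges joining them start at majority letters.

At a vertex $v$, Lemma 5.1 shows that all bands continue across $v$, forming bigons, except for six band ends. These form two triangles:

- If all three central cuts are crossed, one triangle has corners $A_1,B_1,D_1$, as in the proof of Lemma 5.1. The other has the opposite end branches as its corners.
- If only $\alpha\,|\,\beta$ is crossed, the triangles have corners $A_1,B_1,\delta$ and $A_k,B_l,\delta$.

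So $R$ is an oriented surface with four triangles, and $\chi(R)=-2$. Its boundary covers, with total degree two, each strand consisting of branches of cyclic nodes. By $(\ast\ast)$, $\gamma$ is one of these strands.

The classes of all strands sum to zero, since $R_{\mathcal C}$ consists of annuli. By $(\ast)$, the strands rooted at cyclic nodes therefore sum to $-[\gamma]$. The strands of branches of cyclic nodes are their inverses, so $[\partial R]=2[\gamma]$.

Finally, each strand of branches of cyclic nodes other than $\gamma$ runs along a circle of $\mathcal C$ made of interior edges of the trees. Each tree has fewer interior edges than leaves, so such a strand is a nontrivial immersed loop shorter than $\gamma$. Since $\gamma$ is not a proper power, no nonzero power of that strand is conjugate into $\langle\gamma\rangle$.

Thus $R$ satisfies the hypotheses of Lemma 6.1, and (b) follows. ∎

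## References

[B] C Bavard, *Longueur stable des commutateurs*, Enseign. Math. 37 (1991).

[BCF] N Brady, M Clay, M Forester, *Turn graphs and extremal surfaces in free groups*, arXiv:1104.5221.

[Ca1] D Calegari, *Stable commutator length is rational in free groups*, J. Amer. Math. Soc. 22 (2009).

[Ca2] D Calegari, *scl*, MSJ Memoirs 20 (2009).

[CW] D Calegari, A Walker, *Isometric endomorphisms of free groups*, arXiv:1101.4055.

[Ch] L Chen, *Spectral gap of scl in free products*, arXiv:1611.07936.

[CL] D E Cohen, R C Lyndon, *Free bases for normal subgroups of free groups*, Trans. Amer. Math. Soc. 108 (1963).

[Cu] M Culler, *Using surfaces to solve equations in free groups*, Topology 20 (1981).

[DKL] E A Dinits, A V Karzanov, M V Lomonosov, *On the structure of a family of minimal weighted cuts in a graph*, in: Studies in Discrete Optimization, Nauka (1976).

[DH] A J Duncan, J Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991).

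[H1] N Heuer, *Gaps in scl for amalgamated free products and RAAGs*, Geom. Funct. Anal. 29 (2019).

[H2] N Heuer, *Constructions in stable commutator length and bounded cohomology*, thesis, Oxford (2019).

[J] A Jaikin-Zapirain, *Free groups are $L^2$-subgroup rigid*, arXiv (2024).

[KMS] A Karrass, W Magnus, D Solitar, *Elements of finite order in groups with a single defining relation*, Comm. Pure Appl. Math. 13 (1960).

[LEC] A Lempel, S Even, I Cederbaum, *An algorithm for planarity testing of graphs*, in: Theory of Graphs, Gordon and Breach (1967).

[Le] J Lewin, *Fields of fractions for group algebras of free groups*, Trans. Amer. Math. Soc. 192 (1974).

[Li] P A Linnell, *Division rings and group von Neumann algebras*, Forum Math. 5 (1993).

[LW] L Louder, H Wilton, *Negative immersions for one-relator groups*, arXiv:1803.02671.

[N] B H Neumann, *On ordered division rings*, Trans. Amer. Math. Soc. 66 (1949).

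[P] D Puder, *Primitive words, free factors and measure preservation*, Israel J. Math. 201 (2014).

[S] J Strietelmeier, *Form of words in free products with scl 1/12*, arXiv:2611.29812.

[W] M J Wicks, *Commutators in free products*, J. London Math. Soc. 37 (1962).
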